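\documentclass[a4paper,reqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\vv}{\mathfrak v}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}
\title[Segregated solutions without symmetry]{Segregated solutions for nonlinear Schr\"odinger systems without symmetry: the sharp range of interspecies forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when a system of three or more cubic Schr\"odinger equations, with a common coupling constant and a potential behaving like $1+\vv_\infty|x|^{-\nu}$, $\vv_\infty\ne0$, has positive segregated solutions whose peaks go to infinity. The potential need not have any symmetry, and $\nu>0$ is arbitrary. The construction also applies to systems with unequal coefficients, with no pinching condition.
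\end{abstract}
\maketitle

\section{Introduction}

This paper concerns positive $H^1$ solutions $u=(u_1,\dots,u_d)$ of
\beq\label{S}
-\Delta u_i+V_i(x)u_i=\mu_iu_i^3+u_i\sum_{l\ne i}\beta_{il}u_l^2\quad\hbox{in }\R^n,\quad i=1,\dots,d,
\eeq
where $n\in\{2,3\}$, $\mu_i>0$, $\beta_{il}=\beta_{li}\in\R$ and $V_i(x)\to\lambda_i>0$ as $|x|\to\infty$. Such solutions are the profiles of standing waves in a Bose--Einstein condensate with $d$ species. Two species attract each other if $\beta_{il}>0$ and repel each other if $\beta_{il}<0$. The model case is
\beq\label{sis}
-\Delta u_i+V(x)u_i=u_i^3+\beta u_i\sum_{l\ne i}u_l^2\quad\hbox{in }\R^n,\quad i=1,\dots,d,
\eeq
where $V\in C^1(\R^n)$ is positive and, for some $\nu>0$ and $\vv_\infty\ne0$,
\beq\label{V}
V(x)\to1,\qquad \nabla V(x)=\nabla\big(\vv_\infty|x|^{-\nu}\big)+o\big(|x|^{-\nu-1}\big)\qquad\hbox{as }|x|\to\infty .
\eeq

Let $U$ be the positive radial $H^1$ solution of $-\Delta U+U=U^3$, and put $\sigma_i=\sqrt{\lambda_i}$ and $U_i(x)=\sigma_i\mu_i^{-1/2}U(\sigma_ix)$. A solution is \emph{synchronized} if its components are proportional. A sequence of positive solutions is \emph{segregated} if there are finitely many peaks $\xi_j$, depending on the solution, and a species $\iota(j)$ for each peak, such that every species occurs and, along the sequence,
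\beq\label{seg}
\min_j|\xi_j|\to\infty,\qquad\min_{j\ne m}|\xi_j-\xi_m|\to\infty,\qquad
\Big\|u_i-\sum_{\iota(j)=i}U_i(\cdot-\xi_j)\Big\|_{L^\infty}\to0 .
\eeq

We begin with what is known for radial potentials. Wei and Yan \cite{WY} solved the single equation, for $\vv_\infty>0$ and $\nu>1$, by placing many peaks on a large circle. Peng and Wang \cite{PW} obtained synchronized and segregated solutions for $d=2$. Pistoia and Vaira \cite{PV} treated \eqref{sis} with $d\ge3$, $\nu>\max\{1,\frac2{d-2}\}$ and $\beta\vv_\infty>0$. Their solutions have $k$ peaks in each component and require $|\beta|<\beta_k$, where $\beta_k\to0$. They conjectured that this smallness is unnecessary. Li, Wei and Wu \cite{LWW} answered the conjecture. For $d\ge3$ and $\nu>1$ they give infinitely many nonradial positive solutions of \eqref{sis} when $\vv_\infty>0$, $\beta<1$, and when $\vv_\infty<0$, $\beta<0$. They also treat \eqref{S}, for rotationally symmetric potentials with $\nu>1$, under the pinching condition $\max\lambda_i<4\min\lambda_i$. They leave open the removal of the symmetry and of the pinching.

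Much less is known without symmetry. For the single cubic equation in the plane, del Pino, Wei and Yao \cite{dPWY} allow $V=1+\vv_\infty|x|^{-\nu}+O(|x|^{-\nu-\epsilon})$ with $\vv_\infty>0$, $\nu>2$ and $\epsilon>2$, or $\epsilon>1$ if the expansion holds in the $C^1$ sense. Their method was applied to two weakly coupled equations in the plane in \cite{AWY}. Recently He, Liu, Wang and Wu \cite{HLWW} extended it to higher dimensions, and to two equations with fixed $\beta>0$ and peaks common to both components, again for $\nu>2$ and $\epsilon>2$. Other results on the single equation assume that $V-1$ is globally small \cite{AW,CPS} or that $V$ is radial up to exponentially small terms \cite{MP}.

Two questions remain.
\begin{itemize}
\item[(Q1)] Do segregated solutions survive if the potentials have no symmetry, decay slowly, or have very different limits?
\item[(Q2)] For which $\beta$, $\vv_\infty$ and $\nu$ exactly does \eqref{sis} have them?
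\end{itemize}

Write $\gamma_0(t)=(\cos t,\sin t,0)$, dropping the last entry if $n=2$. The following theorem settles (Q2) for $d\ge3$, for each individual potential.

\begin{theorem}\label{main}
Let $d\ge3$ and let $V$ satisfy \eqref{V}, with any $\nu>0$ and $\vv_\infty\neq0$. Then \eqref{sis} has a segregated sequence of positive solutions if and only if
$$\beta<0,\qquad\hbox{or}\qquad 0\le\beta<1\ \hbox{ and }\ \vv_\infty>0 .$$
More precisely:
\begin{itemize}
\item[(i)] If $\beta<1$ and $\beta\vv_\infty>0$, then for every large $k$ there is a positive solution as in \eqref{seg} with $dk$ peaks, whose species alternate cyclically and which satisfy
$$\xi_j=\frac{d\nu}{4\pi}\,k\ln k\,\Big(O\gamma_0\Big(\frac{2\pi j}{dk}\Big)+o(1)\Big)\quad\hbox{for some }O=O(k)\in SO(n).$$
If $V$ is radial, we can arrange that the peaks form a regular polygon and that $u_{i+1}(\Theta x)=u_i(x)$, where $u_{d+1}=u_1$ and $\Theta$ is the rotation by $\frac{2\pi}{dk}$ in the first two variables.
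\item[(ii)] If $\beta<1$ and $\vv_\infty>0$, then for every large $k$ there is a positive solution as in \eqref{seg} in which $u_i$ has $ik$ peaks, asymptotically on a circle of radius $\frac{i\nu}{2\pi}k\ln k$.
\item[(iii)] If $\beta\ge1$, every positive solution is synchronized.
\item[(iv)] If $\beta\ge0$ and $\vv_\infty<0$, there are $C,c>0$ such that every positive solution satisfies $|u(x)|\le Ce^{-c|x|}$.
\end{itemize}
\end{theorem}

Part (i) recovers the solutions of \cite{PV}, for fixed $\beta$ and every $\nu>0$. Parts (i) and (ii) come from a result on \eqref{S}, which answers (Q1). We assume that the $V_i$ are continuous, that $V_0:=\min_i\inf V_i>0$, and that $V_i=\lambda_i+A_i+B_i$, where $A_i\in C^1(\R^n)$ and, as $|x|\to\infty$,
\beq\label{Vi}
A_i\to0,\qquad\nabla A_i=\nabla\big(\vv_i|x|^{-\nu}\big)+o\big(|x|^{-\nu-1}\big),\qquad B_i=o\big(|x|^{-\nu-1}\big).
\eeq
Here $\nu>0$, and some of the numbers $\vv_i\in\R$ may vanish. We also assume
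\beq\label{B}
\beta_{il}<\beta^*_{il}:=\inf_{\varphi\in H^1\setminus\{0\}}\frac{\int|\nabla\varphi|^2+\lambda_i\varphi^2}{\int U_l^2\varphi^2}\qquad\hbox{for all }i\ne l .
\eeq
If $\lambda_i=\lambda_l$, then $\beta_{il}^*=\mu_l$. The non-strict form of \eqref{B} is necessary for a segregated sequence to exist: apply \eqref{picone} below to $u_i$, with test functions centered at a peak of species $l$.

Let $M_i=\int U_i^2$, $\kappa_{ii}=\sigma_i$, and $\kappa_{il}=2\min\{\sigma_i,\sigma_l\}$ for $i\neq l$. For a group $G=(i_1,\dots,i_q)$ of distinct species put $i_{q+1}=i_1$ and $\vv_G=\sum_{i\in G}\vv_iM_i$. We call $G$ \emph{admissible} if
$$q=1\ \hbox{ and }\ \vv_G>0,\qquad\hbox{or}\qquad q\ge3\ \hbox{ and }\ \vv_G\,\beta_{i_si_{s+1}}>0\ \hbox{ for }s=1,\dots,q .$$

\begin{theorem}\label{main1}
Let $d\ge1$, assume \eqref{Vi} and \eqref{B}, and let $\{1,\dots,d\}$ be partitioned into admissible groups. Choose positive integers $N_G$ such that the numbers
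$$R_G=\frac{\nu N_G}{2\pi}\sum_{s=1}^{q}\frac1{\kappa_{i_si_{s+1}}}$$
are distinct. Then for every large $k$ the system \eqref{S} has a positive solution, and these solutions satisfy \eqref{seg}. The group $G$ has $K_G=qN_Gk$ peaks, whose species run cyclically through $i_1,\dots,i_q$, and
$$\xi_j=R_Gk\ln k\,\big(O_G\gamma_0(2\pi j/K_G)+o(1)\big)\quad\hbox{for some }O_G=O_G(k)\in SO(n).$$
\end{theorem}

No relation between the $\lambda_i$ is required. The case $d=1$ improves \cite{dPWY,HLWW} for the single cubic equation.

\begin{rem}\rm
For $d\ge3$, \eqref{sis} has positive solutions of arbitrarily large energy if and only if $\beta<0$ or $\vv_\infty>0$. The only case not contained in Theorem \ref{main} is $\beta\ge1$, $\vv_\infty>0$, where one takes synchronized solutions built from the case $d=1$ of Theorem \ref{main1}.

Parts (ii)--(iv) of Theorem \ref{main} also hold for $d=2$, but we do not decide the case $d=2$, $\beta<0$, $\vv_\infty<0$. Theorem \ref{main1} does not contain every case of \cite{LWW}, where two-species rings are allowed and the sign conditions are formulated differently. Nor do we treat merely continuous remainders larger than $B_i$, which the scalar conjecture in \cite{WY} permits.
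\end{rem}

The proof starts with a Lyapunov--Schmidt reduction in weighted norms, as in \cite{MPW,dPWY,PV}. The use of a rotation of the ring as a free parameter comes from \cite{dPWY} for $n=2$ and from \cite{HLWW} for $n=3$. That the correction of the ansatz affects the leading interaction only between species with different $\lambda_i$ was found in \cite{LWW}.

Two further steps remove the restrictions on $\nu$. First, the force on a single peak is too small to be computed when $\nu$ is small. We compute instead the total force on an \emph{arc} of consecutive peaks. As in a local Pohozaev identity, the interaction errors are then confined to the two ends of the arc. Second, a Legendre transform turns the reduced energy into a $C^1$-small perturbation of a discretized Hamiltonian action, whose circular orbits are nondegenerate modulo rotations for every $\nu>0$. We find a critical point by combining McShane's extension \cite{McS} with a topological argument of Conley--Zehnder type \cite{CZ}. No second derivative of the reduced energy is needed.

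Part (iii) of Theorem \ref{main} is elementary, and is known for two autonomous equations \cite{WYao}. Part (iv) uses an approximate version of the moving plane method of \cite{GNN} and a stability argument as in \cite{F}.

Theorem \ref{main1} is proved in Section \ref{s2} and Theorem \ref{main} in Section \ref{s3}. Two auxiliary lemmas are collected in Appendix \ref{appA}, and the linear theory is proved in Appendix \ref{appB}.

\medskip
{\em Notation.} We write $f\lesssim g$ if $|f|\le Cg$, $f\asymp g$ if $f\lesssim g\lesssim f$, and $f\sim g$ if $f/g\to1$. Constants and $o(1)$ terms are uniform in the configuration and in the indices, and $k$ is always large. We put $\hat z=z/|z|$, and $\mathbf e_1,\dots,\mathbf e_d$ is the canonical basis of $\R^d$.

\section{Proof of Theorem \ref{main1}}\label{s2}

We use the following classical facts \cite{GNN,K,NT}: $U(r)\sim\mathfrak u\,r^{-(n-1)/2}e^{-r}$ with $\mathfrak u>0$, $U'/U\to-1$, and the kernel of $-\Delta+1-3U^2$ in $H^1$ is spanned by the $\partial_{x_s}U$. In particular $|\nabla U_i|\lesssim U_i$, and
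\beq\label{prod}
U_i(x)U_i(x-z)\lesssim U_i(z)\,e^{-\sigma_i(|x|+|x-z|-|z|)} .
\eeq
Moreover, as $|z|\to\infty$, locally uniformly in $y$,
\beq\label{ratio}
\frac{U_i(y+z)}{U_i(z)}=e^{-\sigma_iy\cdot\hat z}+o(1),\qquad\frac{\nabla U_i(y+z)}{U_i(z)}=-\sigma_i\hat z\,e^{-\sigma_iy\cdot\hat z}+o(1),
\eeq
and both quotients are $\lesssim(1+|y|)e^{\sigma_i|y|}$ for all $y$.

Set
$$P(u)=\frac14\sum_i\mu_iu_i^4+\frac12\sum_{i<l}\beta_{il}u_i^2u_l^2,\qquad J(u)=\int\frac12\sum_i\big(|\nabla u_i|^2+V_iu_i^2\big)-P(u).$$
Then \eqref{S} reads $\mathcal S(u):=-\Delta u+Vu-\nabla P(u)=0$. In this section $V$ and $\lambda$ act as diagonal matrices.

\subsection{The ansatz}

The peaks of a group $G$ form a \emph{ring} indexed by $j\in\mathbb Z/K_G\mathbb Z$, with $\iota(j)=i_s$ for $j\equiv s-1\pmod q$. The indices $j$ and $j+1$ are \emph{neighbors}. Sums over $j$ run over all rings unless a ring has been fixed. We introduce the scales
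$$\varrho=k\ln k,\qquad T=k\varrho^{-\nu-1},\qquad\rho_G=R_G\varrho,\qquad T_G=\frac{\nu N_Gk|\vv_G|}{4\pi\rho_G^{\nu+1}}\asymp T .$$
Note that $\varrho^{-\nu}=T\ln k$ and $\ln(1/T)\sim\nu\ln k$.

Let $a,b$ be the species of $j$ and $j+1$, named so that $\sigma_a\le\sigma_b$, and let $\kappa_j=\kappa_{ab}$. The force between these two peaks at distance $r$ will turn out to be
\beq\label{force}
\mathcal F_j(r)=\begin{cases}
\sigma_a\mu_aU_a(r)\int U_a^3e^{\sigma_ay_1}dy&\hbox{if }a=b,\\
\sigma_a\beta_{ab}\Gamma_{ab}(r)&\hbox{if }a\ne b,\ \sigma_a=\sigma_b,\\
\sigma_a\beta_{ab}\tau_{ab}U_a(r)^2&\hbox{if }\sigma_a<\sigma_b,
\end{cases}
\eeq
where $\Gamma_{ab}>0$ and $\tau_{ab}>0$ are given in Lemma \ref{inter}. By admissibility, $\mathcal F_j$ has the sign $\mathfrak s_G$ of $\vv_G$. In all cases $(\ln|\mathcal F_j|)'\to-\kappa_j$ as $r\to\infty$. So the equation $|\mathcal F_j(\ell_j)|=T_G$ has exactly one large solution, and
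\beq\label{ell}
\ell_j\sim\frac{\nu\ln k}{\kappa_j},\qquad\mathcal F_j(r)=\mathfrak s_GT_G\big(e^{-\kappa_j(r-\ell_j)}+o(1)\big)\quad\hbox{for }|r-\ell_j|\le2 .
\eeq

On each ring define a mesh of $\R/2\pi\mathbb Z$ by $t_0=0$ and $h_j:=t_{j+1}-t_j=2\pi\ell_j/\sum_m\ell_m$. The definition of $R_G$ gives $\rho_Gh_j\sim\ell_j$. We identify the ring with the closed curve $\gamma_G$ which is affine on each $[t_j,t_{j+1}]$ and satisfies $\xi_j=\rho_G\gamma_G(t_j)$. Put $\eta_j=\xi_{j+1}-\xi_j$ and $r_j=|\eta_j|$. For a small fixed $\epsilon_0>0$, let $\mathcal D_k$ be the open set of configurations such that, on each ring,
$$|r_j-\ell_j|<2\ \hbox{ for all }j,\qquad\|\gamma_G-O_G\gamma_0\|_{W^{1,\infty}}<\epsilon_0\ \hbox{ for some }O_G\in SO(n).$$
For $\xi\in\mathcal D_k$ we look for a solution of the form
$$u=W+\phi,\qquad W=\sum_jQ_j\mathbf e_{\iota(j)},\qquad Q_j=U_{\iota(j)}(\cdot-\xi_j).$$

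\begin{lemma}\label{geo}
Let $\delta=\min\sigma_i/(8\max\sigma_i)$. If $\epsilon_0$ is small, the following hold in $\mathcal D_k$.
\begin{itemize}
\item[(a)] $|\xi_j|\asymp\varrho$. Peaks of different rings are at distance $\gtrsim\varrho$. Peaks of one ring whose indices have cyclic distance $s$ are at distance $\gtrsim s\ln k$.
\item[(b)] $Q_jQ_{j+1}$ is $O(T)$, $o(\sqrt T)$ and $O(\sqrt T)$, respectively, in the three cases of \eqref{force}.
\item[(c)] If $j\ne m$ are not neighbors, then $Q_jQ_m\lesssim T^{1/2+2\delta}$. If they also have the same species or lie in different rings, then $Q_jQ_m\lesssim T^{1+2\delta}$.
\end{itemize}
\end{lemma}

\begin{proof}
If $j,m$ lie in one ring and $t_j,t_m$ have distance $\theta\le\pi$, then
\beq\label{chord}
|\xi_j-\xi_m|\ge(1-2\epsilon_0)\,2\rho_G\sin(\theta/2).
\eeq
Since the $R_G$ are distinct, this gives (a), and also (c) for different rings. For (b), \eqref{prod} and $U_b\lesssim U_a$ give $Q_jQ_{j+1}\lesssim U_a(r_j)\asymp U_a(\ell_j)$. We conclude by the definition of $\ell_j$ and Lemma \ref{inter}(i).

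For (c) in one ring, let $\sigma=\min\{\sigma_{\iota(j)},\sigma_{\iota(m)}\}$, so that $Q_jQ_m\lesssim e^{-\sigma|\xi_j-\xi_m|}$. By \eqref{ell}, up to a factor $1+o(1)$, every bond has $\sigma\ell\ge4\delta\ln\frac1T$, and a bond ending at a peak with decay rate $\sigma$ has $\sigma\ell\ge\frac12\ln\frac1T$. The shorter arc from $j$ to $m$ contains a bond of the latter kind and at least one more. If $\iota(j)=\iota(m)$ and $q\ge3$, it contains two bonds of the latter kind and at least one more. If $q=1$, it contains two bonds with $\sigma\ell\sim\ln\frac1T$. Now apply \eqref{chord} with $\epsilon_0$ small.
\end{proof}

\subsection{The linear theory}

Fix $\alpha=\frac\delta2\sqrt{V_0}$ and set
$$w(x)=\sum_je^{-\alpha|x-\xi_j|},\qquad\|h\|_*=\sup|h|/w .$$
We have $w\lesssim1$ and $\int w\lesssim k$. Since $|V-\lambda|\lesssim(1+|x|)^{-\nu}\lesssim\varrho^{-\nu}(1+|x-\xi_j|)^\nu$ for every $j$,
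\beq\label{pot}
\|(V-\lambda)W\|_*+\|(V-\lambda)w\|_{L^\infty}\lesssim\varrho^{-\nu}.
\eeq
Let $Z(y)=\zeta_0(|y|)y$, where $0\le\zeta_0\in C_c^\infty((0,1))$ and $\zeta_0\not\equiv0$, and put $Z_j=Z(\cdot-\xi_j)$. Then
\beq\label{Z}
\int Z\,\partial_eU_i=-c_ie\quad\hbox{for all }e\in\R^n,\qquad\hbox{with }c_i>0 .
\eeq
For $\mathfrak c=(\mathfrak c_j)$ with $\mathfrak c_j\in\R^n$, define
$$\mathcal Z\mathfrak c=\sum_j(\mathfrak c_j\cdot Z_j)\mathbf e_{\iota(j)},\qquad\mathcal L=-\Delta+V-D^2P(W),$$
$$H^\perp=\Big\{\phi\in H^2(\R^n;\R^d):\int\phi_{\iota(j)}Z_j=0\ \hbox{ for all }j\Big\}.$$

\begin{proposition}\label{inv}
For $\xi\in\mathcal D_k$ and $h\in L^2$, the problem $\mathcal L\phi=h+\mathcal Z\mathfrak c$, $\phi\in H^\perp$, has a unique solution $(\phi,\mathfrak c)$. It satisfies $\|\phi\|_{L^\infty}\lesssim\|h\|_{L^\infty}$ and $\|\phi\|_*+\|\nabla\phi\|_*\lesssim\|h\|_*$.
\end{proposition}

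The proof is in Appendix \ref{appB}.

\subsection{The size of the error}

Let $\mathcal M$ be a product of some $Q_j$'s, and write $\mathcal M=\mathcal M^{1-\theta}\mathcal M^\theta$ with $\theta=\frac{\delta}{1+2\delta}$. For $s\in\{\frac12,1\}$ we obtain
\beq\label{interp}
\mathcal M=Q_{j_1}\cdots Q_{j_p}\lesssim T^{s+2\delta}\quad\Longrightarrow\quad\mathcal M\lesssim T^{s+\delta}\,e^{-\alpha|x-\xi_{j_1}|}\cdots e^{-\alpha|x-\xi_{j_p}|}.
\eeq
The error $E:=\nabla P(W)-(-\Delta+\lambda)W$ is a combination, with bounded coefficients, of cubic monomials in the $Q_j$ whose indices are not all equal. We split it as
$$E=E^0+E^1,\qquad E^0=\sum_{(j,m)}\beta_{\iota(j)\iota(m)}\,Q_jQ_m^2\,\mathbf e_{\iota(j)},$$
where the sum runs over ordered pairs of neighbors of different species. Each monomial of $E^1$ contains two non-neighbors or two neighbors of the same species. By Lemma \ref{geo}, it satisfies \eqref{interp} with $s=\frac12$. Hence
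\beq\label{err}
\|E^0\|_*\lesssim\sqrt T,\qquad\|E^1\|_*\lesssim T^{1/2+\delta}.
\eeq

\subsection{Solving the intermediate nonlinear problem}

Put $\mathcal N(\phi)=\nabla P(W+\phi)-\nabla P(W)-D^2P(W)\phi$. The equation $\mathcal S(W+\phi)=\mathcal Z\mathfrak c$ is equivalent to
\beq\label{pbint}
\mathcal L\phi=E-(V-\lambda)W+\mathcal N(\phi)+\mathcal Z\mathfrak c .
\eeq

\begin{proposition}\label{resto}
For $\xi\in\mathcal D_k$, \eqref{pbint} has a solution $(\phi,\mathfrak c)$ with $\phi\in H^\perp$ and
\beq\label{size}
\|\phi\|_*+\|\nabla\phi\|_*\lesssim\sqrt T .
\eeq
It is unique among solutions with $\|\phi\|_{L^\infty}$ small, and it is $C^1$ in $\xi$. If $\xi$ is a critical point of $F(\xi):=J(W+\phi)$, then $u=W+\phi$ is a positive solution of \eqref{S}.
\end{proposition}

\begin{proof}
For bounded arguments, $|\mathcal N(\phi)-\mathcal N(\tilde\phi)|\lesssim(|\phi|+|\tilde\phi|)|\phi-\tilde\phi|$. By \eqref{pot}, \eqref{err} and Proposition \ref{inv}, the contraction principle applies in a ball $\|\phi\|_*\le C\sqrt T$ and gives \eqref{size}. The $L^\infty$ estimate of Proposition \ref{inv} gives uniqueness. It also shows that the linearization of the problem in $(\phi,\mathfrak c)$, which is Fredholm of index zero, is injective. The implicit function theorem in $H^2\subset L^\infty$ then gives the $C^1$ dependence.

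Denote by a dot the derivative with respect to $\xi$ in a direction $X=(X_j)$. Differentiating the constraints gives
\beq\label{dotphi}
\int\dot\phi_{\iota(j)}Z_j=-\int(X_j\cdot\nabla\phi_{\iota(j)})Z_j .
\eeq
By \eqref{Z} and \eqref{size}, it follows that $\int\dot u_{\iota(j)}Z_j=c_{\iota(j)}X_j+o(\max_m|X_m|)$. So the linear map $X\mapsto(\int\dot u_{\iota(j)}Z_j)_j$ is invertible. Since $dF[X]=\sum_j\mathfrak c_j\cdot\int\dot u_{\iota(j)}Z_j$, we have $\mathfrak c=0$ at a critical point.

To prove positivity, choose a partition $\theta_\infty^2+\sum_j\theta_j^2=1$, where $\theta_j=1$ on $B_L(\xi_j)$, $\theta_j$ is supported in $B_{2L}(\xi_j)$, all gradients are $O(1/L)$, and $L=\sqrt{\ln k}$. The identity $|\nabla\varphi|^2=\sum|\nabla(\theta\varphi)|^2-\varphi^2\sum|\nabla\theta|^2$, summed over this partition, together with \eqref{B}, yields
$$\int|\nabla\varphi|^2+\Big(V_i-\sum_{l\ne i}\beta_{il}W_l^2\Big)\varphi^2\ge c\int\varphi^2\qquad\hbox{for all }\varphi\in H^1 .$$
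Test the $i$-th equation with the negative part $u_i^-$, which is at most $|\phi_i|=o(1)$. We get $c\int(u_i^-)^2\le o(1)\int(u_i^-)^2$. Thus $u_i\ge0$, and $u_i>0$ by the strong maximum principle.
\end{proof}

\subsection{The force on an arc}

The next lemma is the key estimate. Its error is measured by the differences $X_{j+1}-X_j$, and not by $\sum_j|X_j|$.

\begin{lemma}\label{key}
For $\xi\in\mathcal D_k$ and all $X=(X_j)$,
\begin{multline*}
dF(\xi)[X]=\sum_j\mathcal F_j(r_j)\,\hat\eta_j\cdot(X_{j+1}-X_j)-\frac\nu2\sum_j\vv_{\iota(j)}M_{\iota(j)}\frac{\xi_j\cdot X_j}{|\xi_j|^{\nu+2}}\\
+o(T)\Big(\max_j|X_j|+\sum_j|X_{j+1}-X_j|\Big).
\end{multline*}
\end{lemma}

\begin{proof}
On each ring, $X=X_0+\sum_{j=0}^{K_G-2}(X_{j+1}-X_j)1_{\{j+1,\dots,K_G-1\}}$. By linearity, it suffices to prove the formula with error $o(T)$ for $X=e\,1_I$, where $|e|=1$ and $I$ is an arc of consecutive indices or a whole ring. Then $\dot Q_j=-1_I(j)\partial_eQ_j$.

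\smallskip
{\em Step 1: a cut-off.} Let $\chi$ be a mollification at scale $1$ of the indicator of
$$\Big\{x:\min_{j\in I}|x-\xi_j|\le\min_{m\notin I}|x-\xi_m|\Big\},$$
with $\chi\equiv1$ if $I$ contains all indices. Put $\chi_j=\chi-1_I(j)$, which vanishes on $B_1(\xi_j)$. If $\chi_j(x)\ne0$ or $\nabla\chi(x)\ne0$, there is $m$ with $1_I(m)\ne1_I(j)$ and $|x-\xi_m|\le|x-\xi_j|+2$. Therefore
\beq\label{Xi}
|\nabla\chi|w+\sum_j|\chi_j|e^{-\alpha|x-\xi_j|}\lesssim\Xi(x):=\sum_{j\in I,\,m\notin I}e^{-\frac\alpha2(|x-\xi_j|+|x-\xi_m|)} .
\eeq
At most $2s$ of these pairs have cyclic distance $s$. So Lemma \ref{geo}(a) gives, for some $c>0$,
\beq\label{intXi}
\int\Xi\lesssim\sum_{j\in I,\,m\notin I}e^{-\frac\alpha4|\xi_j-\xi_m|}\lesssim k^{-c}.
\eeq
For any polynomial $\mathcal M$ in the $Q_j$ we have
\beq\label{chain}
\dot{\mathcal M}+\chi\partial_e\mathcal M=\sum_j\chi_j\frac{\partial\mathcal M}{\partial Q_j}\partial_eQ_j .
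\eeq
In particular $Y:=\dot W+\chi\partial_eW$ satisfies $|Y|\lesssim\Xi$.

\smallskip
{\em Step 2: integration by parts.} Since $\mathcal S(u)=\mathcal Z\mathfrak c$, \eqref{dotphi} gives
$$dF[X]=\int\mathcal S(u)\cdot\Psi,\qquad\Psi:=\dot W-\chi\partial_e\phi=Y-\chi\partial_eu .$$
We write
$$\mathcal S(u)=(-\Delta+\lambda)\phi-E-\big(\nabla P(u)-\nabla P(W)\big)+(V-\lambda)u,$$
and call $I_1,\dots,I_4$ the corresponding integrals. By \eqref{err}, \eqref{size}, \eqref{Xi} and \eqref{intXi}, the integral of $|\nabla\chi|+|Y|$ against any expression quadratic in $(\phi,\nabla\phi,E)$ is $o(T)$. Integrating by parts, we find
$$I_1=\int\phi\cdot(-\Delta+\lambda)\dot W+o(T),\qquad I_2=-\int E\cdot\dot W-\int\chi\,\partial_eE\cdot\phi+o(T).$$
The function $P_2=P(u)-P(W)-\nabla P(W)\cdot\phi$ satisfies
$$\partial_eP_2=\big(\nabla P(u)-\nabla P(W)\big)\cdot\partial_e\phi+\mathcal N(\phi)\cdot\partial_eW,\qquad|P_2|+|\mathcal N(\phi)|\lesssim|\phi|^2 .$$
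Hence
$$I_3=-\int D^2P(W)\dot W\cdot\phi-\int\mathcal N(\phi)\cdot Y-\int P_2\,\partial_e\chi=-\int D^2P(W)\dot W\cdot\phi+o(T).$$
Adding up,
\beq\label{I123}
I_1+I_2+I_3=-\int E\cdot\dot W-\int(\dot E+\chi\partial_eE)\cdot\phi+o(T).
\eeq

Next,
$$I_4=\int(V-\lambda)u\cdot Y+\frac12\sum_i\int\big(\chi\,\partial_eA_i+A_i\,\partial_e\chi\big)u_i^2-\sum_i\int\chi B_iu_i\partial_eu_i .$$
The terms containing $Y$ or $\partial_e\chi$ are $\lesssim\varrho^{-\nu}\int\Xi=o(T)$. The last term is $o(\varrho^{-\nu-1}k)=o(T)$. In the remaining term, the ball $|x|\le c\varrho$ contributes $O(e^{-c'\varrho})$. Outside this ball $|\nabla A_i|\lesssim T/k$, and $\chi u_i^2$ differs from $\sum_{j\in I,\iota(j)=i}Q_j^2$ by $o(k)$ in $L^1$. So \eqref{Vi} gives
\beq\label{I4}
I_4=-\frac\nu2\sum_{j\in I}\vv_{\iota(j)}M_{\iota(j)}\frac{\xi_j\cdot e}{|\xi_j|^{\nu+2}}+o(T).
\eeq

\smallskip
{\em Step 3: only the ends of the arc contribute to \eqref{I123}.} The term $-\int E\cdot\dot W$ is the derivative in the direction $X$ of
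$$\frac12\sum_{\iota(j)=\iota(m)}\mu_{\iota(j)}\int Q_j^3Q_m-\int P(W).$$
This is a combination, with bounded coefficients, of integrals $\int Q_jQ_{j'}Q_mQ_{m'}$ with $\iota(j)=\iota(j')$ and $\iota(m)=\iota(m')$. Those with all indices in $I$, or none, have zero derivative by translation invariance. A bond with $a=\iota(j)$ and $b=\iota(j+1)$ contributes the principal term
$$-\mu_a\int Q_j^3Q_{j+1}\quad\hbox{if }a=b,\qquad\qquad-\frac{\beta_{ab}}2\int Q_j^2Q_{j+1}^2\quad\hbox{if }a\ne b .$$
Every other monomial with indices not all equal is of one of three kinds. It is $Q_j^2Q_{j+1}^2$ with equal species, or it is $Q_j^2Q_m^2$ with $j,m$ not neighbors, or it contains two non-neighbors which have the same species or lie in different rings. By Lemma \ref{geo}, it satisfies \eqref{interp} with $s=1$. So these monomials contribute $\lesssim T^{1+\delta}\int\Xi w^2=o(T)$ to the derivative.

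By \eqref{interp}, \eqref{Xi} and \eqref{chain}, we have $|\dot E^1+\chi\partial_eE^1|\lesssim T^{1/2+\delta}\Xi$. Using $\chi_j=\chi_m+1_I(m)-1_I(j)$ and Lemma \ref{geo}(b), we also get
$$\dot E^0+\chi\partial_eE^0=\sum_{(j,m)}\beta_{\iota(j)\iota(m)}\big(1_I(m)-1_I(j)\big)Q_m^2\,\partial_eQ_j\,\mathbf e_{\iota(j)}+O(\sqrt T\,\Xi).$$
Together with \eqref{size}, this turns \eqref{I123} into
$$I_1+I_2+I_3=\sum_jf_j\cdot(X_{j+1}-X_j)+o(T),$$
where the sum has at most two nonzero terms and
$$f_j=\begin{cases}\displaystyle\mu_a\int Q_j^3\nabla Q_{j+1}&\hbox{if }a=b,\\[2mm]
\displaystyle-\beta_{ab}\int Q_{j+1}^2(Q_j+\phi_a)\nabla Q_j+\beta_{ab}\int Q_j^2\phi_b\nabla Q_{j+1}&\hbox{if }a\ne b .\end{cases}$$

\smallskip
{\em Step 4: $f_j=\mathcal F_j(r_j)\hat\eta_j+o(T)$.} If $a=b$, this follows from \eqref{ratio} by dominated convergence.

If $a\ne b$ and $\sigma_a=\sigma_b$, the terms containing $\phi$ are $\lesssim\|Q_jQ_{j+1}\|_{L^\infty}\sqrt T=o(T)$. The other term equals $-\frac12\beta_{ab}\Gamma_{ab}'(r_j)\hat\eta_j$, and Lemma \ref{inter}(i) applies.

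If $\sigma_a\ne\sigma_b$, we may assume $\sigma_a<\sigma_b$, because exchanging $j$ and $j+1$ changes the signs of both $f_j$ and $\hat\eta_j$. Then $U_a(r_j)\asymp\sqrt T$. As $\min\{2\sigma_a,\sigma_b\}>\sigma_a$, we have $\int Q_j^2Q_{j+1}=o(U_a(r_j))$, so the second integral in $f_j$ is $o(T)$.

For the first integral we argue along subsequences, and rotate the axes so that $\hat\eta_j\to(1,0,0)$. By \eqref{size}, the functions $\phi_a(\xi_{j+1}+\cdot)/U_a(r_j)$ are bounded in $C^1$. On any ball of fixed radius around $\xi_{j+1}$, the $a$-th component of $\mathcal Z\mathfrak c$ vanishes. There, the $a$-th component of the right-hand side of \eqref{pbint} is $\beta_{ab}Q_jQ_{j+1}^2+o(\sqrt T)$, because $q\ge3$ implies $\iota(j+2)\ne a$. So every local limit is a bounded solution of \eqref{psi}, and equals the function $\psi$ of Lemma \ref{inter}(ii). By \eqref{ratio} and dominated convergence,
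$$-\beta_{ab}\int Q_{j+1}^2(Q_j+\phi_a)\nabla Q_j=\sigma_a\beta_{ab}\tau_{ab}U_a(r_j)^2\big(\hat\eta_j+o(1)\big).$$
With \eqref{I4}, this proves the lemma.
\end{proof}

\subsection{The reduced problem}

We now regard $F$ as a function of $\gamma=(\gamma_G)_G$, and define $\mathcal R$ on $\mathcal D_k$ by
\beq\label{model}
\frac{F(\gamma)}{\varrho T}=\sum_G\omega_G\Big[-\sum_j\frac{e^{-\kappa_j(r_j-\ell_j)}}{\rho_G\kappa_j}+\frac1\nu\int_0^{2\pi}|\gamma_G|^{-\nu}dt\Big]+\mathcal R(\gamma).
\eeq
Here the inner sum runs over the ring $G$, and $\omega_G=\mathfrak s_G\rho_GT_G/(\varrho T)\neq0$ does not depend on $k$. We claim that
\beq\label{R}
|d\mathcal R(\gamma)[\tilde\gamma]|\le o(1)\|\tilde\gamma\|_{W^{1,1}}.
\eeq
Apply Lemma \ref{key} with $X_j=\rho_G\tilde\gamma_G(t_j)$. Its error is $o(\varrho T)\|\tilde\gamma\|_{W^{1,1}}$, and its first sum is handled by \eqref{ell}. For the second sum let $f=|\gamma_G|^{-\nu-2}\gamma_G\cdot\tilde\gamma_G$. Each block of $q$ consecutive bonds has length $2\pi/(N_Gk)$ in $t$, so
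$$\sum_j\vv_{\iota(j)}M_{\iota(j)}f(t_j)=\frac{N_Gk\,\vv_G}{2\pi}\int_0^{2\pi}f\,dt+O\big(\|f'\|_{L^1}\big).$$
The definition of $T_G$ now gives \eqref{R}.

The set $\mathcal D_k$ is very thin, since it prescribes $|\gamma_G'|$ up to $O(1/\ln k)$. We therefore retract a neighborhood of fixed size onto it. Let $\mathcal U_k$ be the set of piecewise affine $\gamma$ such that, for each $G$, $\|\gamma_G-O_G\gamma_0\|_{W^{1,\infty}}<\epsilon_1$ for some $O_G\in SO(n)$.

\begin{lemma}\label{retr}
If $\epsilon_1>0$ is small, independently of $k$, there is a smooth map $\Pi:\mathcal U_k\to\mathcal D_k$ such that $\|d\Pi[\tilde\gamma]\|_{W^{1,1}}\lesssim\|\tilde\gamma\|_{W^{1,1}}$, and $\Pi\gamma=\gamma$ whenever $|r_j-\ell_j|\le1$ for all $j$.
\end{lemma}

\begin{proof}
We work on one ring. Let $\vartheta$ be smooth, with $0\le\vartheta'\le1$, $|\vartheta|<2$, and $\vartheta(s)=s$ for $|s|\le1$. For $\frac12\le|v|\le2$ put
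$$\Lambda_j(v)=\frac{\ell_j+\vartheta(\rho_Gh_j|v|-\ell_j)}{\rho_Gh_j}\,\hat v=(1+o(1))\,\hat v .$$
The matrix $D\Lambda_j(v)$ is symmetric, uniformly bounded, and $\ge\frac13(\Id-\hat v\otimes\hat v)$. Let $v_j$ be the value of $\gamma'$ on $(t_j,t_{j+1})$, and set $\Upsilon(\mathfrak b)=\sum_jh_j\Lambda_j(v_j-\mathfrak b)$ for $\mathfrak b\in\R^n$.

Since $\int(\Id-\gamma_0'\otimes\gamma_0')\,dt\ge\pi\,\Id$, we have $-D\Upsilon\ge\frac12\Id$ on a fixed small ball around $0$. Since $\sum h_jv_j=0$, we have $|\Upsilon(0)|\lesssim\epsilon_1+o(1)$. So $\Upsilon$ has a unique zero $\mathfrak b(\gamma)$ in that ball. It is smooth in $\gamma$, with $|\mathfrak b|\lesssim\epsilon_1+o(1)$ and $|d\mathfrak b[\tilde\gamma]|\lesssim\|\tilde\gamma'\|_{L^1}$.

Let $\Pi\gamma$ be the closed curve which starts at $\gamma(0)$ and has slopes $\Lambda_j(v_j-\mathfrak b)$. It belongs to $\mathcal D_k$ if $\epsilon_1$ is small, and the bound on $d\Pi$ follows. If $|r_j-\ell_j|\le1$ for all $j$, then $\Lambda_j(v_j)=v_j$, so $\mathfrak b=0$ and $\Pi\gamma=\gamma$.
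\end{proof}

Let $\mathcal X_k$ be the space of $z=(\gamma_G,p_G)_G$, where $\gamma_G$ is closed, continuous and piecewise affine, and $p_G$ is an $\R^n$-valued function equal to a constant $p_j$ on each $(t_j,t_{j+1})$. For $s=1,\infty$ put
$$|z|_s=\sum_G\big(\|\gamma_G\|_{L^s}+\|\gamma_G'\|_{L^s}+\|p_G\|_{L^s}\big).$$
The compact group $\mathbb G$, with one factor $SO(n)$ for each ring, acts isometrically on $\mathcal X_k$. Let $p_0=\gamma_0'$, and let $z_0$ equal $(\gamma_0,p_0)$ on every ring. For $z\in\mathcal X_k$ within $|\cdot|_\infty$-distance $\epsilon_1$ of the orbit $\mathbb Gz_0$, define
\begin{multline*}
\mathcal A_k(z)=\sum_G\omega_G\Big[\int_0^{2\pi}\Big(p_G\cdot\gamma_G'+\frac{|\gamma_G|^{-\nu}}\nu\Big)dt\\
-\frac1{\rho_G}\sum_j\Big(\ell_j|p_j|-\frac{|p_j|\ln|p_j|-|p_j|}{\kappa_j}\Big)\Big]+\mathcal R(\Pi\gamma).
\end{multline*}

\begin{lemma}\label{leg}
If $z$ is a critical point of $\mathcal A_k$ at $|\cdot|_\infty$-distance $o(1)$ from $\mathbb Gz_0$, then $\gamma\in\mathcal D_k$ and $dF(\gamma)=0$.
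\end{lemma}

\begin{proof}
We have $\int p_G\cdot\gamma_G'=\rho_G^{-1}\sum_jp_j\cdot\eta_j$. So the equation for $p_j$ is $\eta_j=(\ell_j-\kappa_j^{-1}\ln|p_j|)\hat p_j$. It gives $r_j-\ell_j=o(1)$ and $p_j=e^{-\kappa_j(r_j-\ell_j)}\hat\eta_j$. In particular $\Pi$ is the identity near $\gamma$. By \eqref{model}, the equation for $\gamma$ then says that $dF(\gamma)=0$.
\end{proof}

Since $\ell_j/\rho_G\sim h_j$ and $1/\rho_G=o(h_j)$, \eqref{R} and Lemma \ref{retr} give
\beq\label{C1}
|d\mathcal A_k(z)[\tilde\zeta]-d\mathcal A(z)[\tilde\zeta]|\le o(1)|\tilde\zeta|_1\qquad\hbox{for }\tilde\zeta\in\mathcal X_k,
\eeq
where
$$\mathcal A(z)=\sum_G\omega_G\int_0^{2\pi}\Big(p_G\cdot\gamma_G'-|p_G|+\frac{|\gamma_G|^{-\nu}}\nu\Big)dt .$$
The functional $\mathcal A$ is $\mathbb G$-invariant, and $z_0$ is a critical point of it. Let $\mathcal B=d^2\mathcal A(z_0)$. On each ring, for $\zeta=(y,v)$ and $\tilde\zeta=(\tilde y,\tilde v)$, this form is $\omega_G$ times
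$$\int_0^{2\pi}v\cdot\tilde y'+\tilde v\cdot\big(y'-(\Id-p_0\otimes p_0)v\big)+\tilde y\cdot\mathsf Hy\ dt,\qquad\mathsf H=(\nu+2)\gamma_0\otimes\gamma_0-\Id .$$
In particular $|\mathcal B(\zeta,\tilde\zeta)|\lesssim|\zeta|_\infty|\tilde\zeta|_1$.

Let $z_k\in\mathcal X_k$ consist, on each ring, of the interpolant of $\gamma_0$ and its derivative. Then $|z_k-z_0|_\infty=o(1)$. Let $\mathcal Y_k$ be the space of $\zeta\in\mathcal X_k$ such that $\int y\cdot\Omega\gamma_0=0$ on each ring, for all skew-symmetric $\Omega$. As $n\le3$, the form $\int\Omega\gamma_0\cdot\tilde\Omega\gamma_0$ is positive definite on skew-symmetric matrices. Hence $(O,\zeta)\mapsto O(z_k+\zeta)$ is a local diffeomorphism from $\mathbb G\times\mathcal Y_k$ to $\mathcal X_k$ wherever $|\zeta|_\infty$ is small.

\begin{lemma}\label{nondeg}
There is $C_0$, independent of $k$, such that for all $\zeta\in\mathcal Y_k$
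$$|\zeta|_\infty\le C_0\sup\big\{\mathcal B(\zeta,\tilde\zeta):\tilde\zeta\in\mathcal Y_k,\ |\tilde\zeta|_1\le1\big\}.$$
\end{lemma}

\begin{proof}
It suffices to consider one ring. Suppose that along a sequence $|\zeta|_\infty=1$ while the supremum tends to zero. Any $\tilde\zeta\in\mathcal X_k$ is the sum of an element of $\mathcal Y_k$ and of some $\Omega z_k$ with $|\Omega|\lesssim|\tilde\zeta|_1$. By invariance, $\Omega z_0$ is in the kernel of $\mathcal B$. Therefore $|\mathcal B(\zeta,\tilde\zeta)|\le o(1)|\tilde\zeta|_1$ for all $\tilde\zeta\in\mathcal X_k$.

We test first with $\tilde v$ supported in one mesh interval. We test next with $\tilde y$ equal to a unit vector at the nodes of an arc, or of the whole ring, and to zero at the other nodes. This gives, uniformly in $t\in[0,2\pi)$,
$$y'=(\Id-p_0\otimes p_0)v+o(1),\qquad v(t)=v(0^+)+\int_0^t\mathsf Hy+o(1),\qquad\int_0^{2\pi}\mathsf Hy=o(1).$$
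So a subsequence converges in $|\cdot|_\infty$ to a nonzero periodic solution of
$$y'=(\Id-p_0\otimes p_0)v,\qquad v'=\mathsf Hy,$$
with $y$ orthogonal to every $\Omega\gamma_0$. In the frame formed by $\gamma_0$, $p_0$ and, if $n=3$, the vertical vector, these equations read
$$y_1'-y_2=v_1,\quad y_2'+y_1=0,\quad v_1'-v_2=(\nu+1)y_1,\quad v_2'+v_1=-y_2,\quad y_3'=v_3,\quad v_3'=-y_3 .$$
Hence $v_2+y_1$ is a constant $c$, and $y_1''=(\nu-1)y_1+c$. The second equation gives $\int y_1=0$, so $c=0$. By Wirtinger's inequality,
$$\int y_1^2\le\int(y_1')^2=(1-\nu)\int y_1^2 .$$
Since $\nu>0$, we get $y_1=0$. Then $y_2$ is constant and $y_3$ is a combination of $\cos t$ and $\sin t$, which means that $y=\Omega\gamma_0$ for some $\Omega$. Thus $y=0$, and then $v=0$, a contradiction.
\end{proof}

\subsection{The proof of Theorem \ref{main1}: completed}

For $O\in\mathbb G$ and small $\zeta\in\mathcal Y_k$, write
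$$\mathcal A_k\big(O(z_k+\zeta)\big)=\tfrac12\mathcal B(\zeta,\zeta)+\mathcal H(O,\zeta).$$
By \eqref{C1}, the invariance of $\mathcal A$, and Taylor's formula at $z_0$, there are positive numbers $\varepsilon_k\to0$ such that
$$|d_\zeta\mathcal H(O,\zeta)[\tilde\zeta]|\le\big(\varepsilon_k+C|\zeta|_\infty^2\big)|\tilde\zeta|_1 .$$
Take $r=4C_0\varepsilon_k$. For $|\zeta|_\infty\le r$ and $k$ large, the right-hand side is at most $\frac r{2C_0}|\tilde\zeta|_1$. Lemmas \ref{nondeg} and \ref{crit} give a critical point $(O,\zeta)$ with $|\zeta|_\infty\le r/2=o(1)$. Then $O(z_k+\zeta)$ is a critical point of $\mathcal A_k$. By Lemma \ref{leg} and Proposition \ref{resto}, it yields a positive solution of \eqref{S}. The asymptotics follow from \eqref{size}, Lemma \ref{geo}(a) and $t_j=2\pi j/K_G+O(1/k)$. \qed

\section{Proof of Theorem \ref{main}}\label{s3}

The ``if'' part follows from (i) and (ii). The ``only if'' part follows from (iii) and (iv), since neither conclusion is compatible with \eqref{seg}.

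\subsection{The existence statements}

For \eqref{sis}, condition \eqref{B} means $\beta<1$. Part (ii) is Theorem \ref{main1} with the groups $G=(i)$ and $N_G=i$. The first claim in (i) is Theorem \ref{main1} with $G=(1,\dots,d)$ and $N_G=1$.

Now let $V$ be radial. All the $\ell_j$ have the same value $\ell$. By uniqueness in Proposition \ref{resto} and the invariance of \eqref{sis} under permutations of the components, $F$ is invariant under the orthogonal maps
$$(\xi_j)\mapsto(\Theta^{-1}\xi_{j+1}),\qquad(\xi_j)\mapsto(S_2\xi_{-j}),\qquad(\xi_j)\mapsto(S_3\xi_j),$$
where $S_s$ changes the sign of $x_s$, and the last map is omitted if $n=2$. Their common fixed points form the line $\xi_j(\rho)=\rho\gamma_0(\frac{2\pi j}{dk})$. So at a point of this line $\nabla F$ is parallel to the line.

Let $r=2\rho\sin\frac\pi{dk}$. For $|r-\ell|\le1$ we have $\xi(\rho)\in\mathcal D_k$, and Lemma \ref{key} with $X_j=\xi_j/\rho$ gives
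$$\frac d{d\rho}F(\xi(\rho))=2\pi\mathfrak s_GT_G\big(e^{-2(r-\ell)}-1+o(1)\big).$$
This changes sign, so $F$ has a critical point on the line. By uniqueness again, the corresponding solution satisfies $u_{i+1}(\Theta x)=u_i(x)$.

\subsection{Strong attraction}

Recall that if $f>0$ solves $-\Delta f+\mathsf Vf=0$ in $\R^n$ with $\mathsf V$ bounded, then
\beq\label{picone}
\int|\nabla\varphi|^2+\mathsf V\varphi^2\ge\int f^2|\nabla(\varphi/f)|^2\ge0\qquad\hbox{for all }\varphi\in H^1 .
\eeq
The first inequality is an identity for $\varphi\in C_c^1$, and it extends by density and Fatou's lemma. Put $m_i(u)=u_i^2+\beta\sum_{l\ne i}u_l^2$, so that \eqref{sis} reads $-\Delta u_i+(V-m_i(u))u_i=0$. Apply \eqref{picone} with $(f,\varphi)=(u_l,u_i)$ and with $(f,\varphi)=(u_i,u_l)$, and add. We obtain
$$\int u_l^2|\nabla(u_i/u_l)|^2+u_i^2|\nabla(u_l/u_i)|^2\le(1-\beta)\int(u_i^2-u_l^2)^2 .$$
If $\beta\ge1$, then $u_i/u_l$ is constant. This proves (iii).

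\subsection{The a priori bound}

Let $\beta\ge0$ and $\vv_\infty<0$. By elliptic regularity, each positive solution is bounded and tends to zero at infinity.

\smallskip
{\em Step 1: reduction to a bound on a radius.} Suppose that $M=\max|u|\to\infty$ along a sequence of positive solutions, with maximum points $x_M$. A subsequence of $M^{-1}u(x_M+\cdot/M)$ converges to a nonnegative $z\not\equiv0$ with $-\Delta z_i\ge z_i^3$ in $\R^n$. This is impossible, because $-\Delta f\ge f^p$ has no positive solution in $\R^n$ when $1<p\le n/(n-2)_+$ \cite[Theorem 8.4]{QS}. So positive solutions are uniformly bounded in $L^\infty$, and hence in $C^{1,1/2}(\R^n)$.

Fix $\epsilon>0$ such that $m_i(u)\le\frac12\inf V$ whenever $|u|\le\epsilon$. By the maximum principle, $\max|u|>\epsilon$. Let $R$ be the largest value of $|x|$ on $\{|u|\ge\epsilon\}$, attained at $Re$ with $|e|=1$. By comparison,
\beq\label{decay}
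|u(x)|\le Ce^{-c(|x|-R)}\qquad\hbox{for all }x .
\eeq
It suffices to bound $R$. Suppose that $R\to\infty$ along a sequence of solutions.

\smallskip
{\em Step 2: approximate moving planes.} For $t\ge\frac78R$ let $s=x\cdot e-t$ and $\Sigma_t=\{s>0\}$, and write $f^t(x)=f(x-2se)$. Put
$$v_i=(u_i-u_i^t)_+1_{\Sigma_t},\qquad D(t)=\max_i\|v_i\|_{L^\infty}.$$
The $v_i$ are uniformly Lipschitz, with $v_i\le u_i$ and $v_i\lesssim s$ in $\Sigma_t$. We claim that, for some $c'>0$ and for $R$ large,
\beq\label{boot}
D(t)\le R^{-3\nu-6}\quad\Longrightarrow\quad D(t)\le e^{-c'R}.
\eeq
Let $\varepsilon=R^{-3\nu-6}$. Along a line normal to $\partial\Sigma_t$, the function $f=u_i-u_i^t$ satisfies $f\le\varepsilon$ and $|f(s)-f'(0)s|\lesssim s^{3/2}$. Taking $s=\varepsilon^{2/3}$ gives $f'(0)\le C\varepsilon^{1/3}$. Considering $s\le\varepsilon^{2/3}$ and $s\ge\varepsilon^{2/3}$ separately, we get $v_i\le C\varepsilon^{1/3}s$. As $\beta\ge0$, it follows that
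$$m_i(u)-m_i(u^t)\le C\sum_lv_l\le CR^{-\nu-2}s\qquad\hbox{in }\Sigma_t .$$
If $x\in\Sigma_t$ and $|x|\le\frac54R$, the segment from $x-2se$ to $x$ lies in $\{y\cdot e\ge R/2,\ |y|\le\frac54R\}$. There $\partial_eV\ge cR^{-\nu-1}$ by \eqref{V}, and so $V-V^t\ge cR^{-\nu-1}s$ at $x$. Now
$$\big(-\Delta+V^t-m_i(u^t)\big)(u_i-u_i^t)=\big[m_i(u)-m_i(u^t)-(V-V^t)\big]u_i .$$
Test this with $v_i$. The left-hand side is nonnegative by \eqref{picone} with $f=u_i^t$. Hence, by \eqref{decay},
$$R^{-\nu-1}\int_{\Sigma_t\cap\{|x|\le\frac54R\}}s\,u_iv_i\lesssim\int_{|x|>\frac54R}u_i^2\lesssim e^{-cR/4}.$$
Using $v_i^3\lesssim s\,u_iv_i$ inside the ball and \eqref{decay} outside, we get $\int v_i^3\lesssim R^{\nu+1}e^{-cR/4}$. The Lipschitz bound gives $\|v_i\|_{L^\infty}^{n+3}\lesssim\int v_i^3$, and \eqref{boot} follows.

The function $D$ is continuous and tends to zero as $t\to\infty$. So \eqref{boot} implies that $D(t)\le e^{-c'R}$ for all $t\ge\frac78R$.

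\smallskip
{\em Step 3: the limit.} Along a subsequence, $e$ converges and $u(Re+\cdot)$ converges locally to a bounded nonnegative solution $z$ of $-\Delta z+z=\nabla P(z)$ with $|z(0)|=\epsilon$. By Step 2, $\partial_ez_i\le0$. By \eqref{decay}, $z(y)\to0$ as $y\cdot e\to+\infty$.

Discard the components which vanish identically. The functions $\varphi_i=-\partial_ez_i$ are then nonnegative and nontrivial. They solve $-\Delta\varphi+\varphi=D^2P(z)\varphi$, and the off-diagonal entries $P_{il}$ of $D^2P(z)$ are nonnegative. Hence $\varphi_i>0$. Picone's inequality gives, for compactly supported $\psi$,
$$\int|\nabla\psi|^2+|\psi|^2\ge\sum_{i,l}\int P_{il}\frac{\varphi_l}{\varphi_i}\psi_i^2\ge\int D^2P(z)\psi\cdot\psi .$$
Choose $\psi=\theta^2z$, with $\theta\in C_c^\infty$. By the equation for $z$ and the homogeneity of $P$, the left-hand side is $\int4P(z)\theta^4+4|z|^2\theta^2|\nabla\theta|^2$, and the right-hand side is $12\int P(z)\theta^4$. As $P(z)\ge c|z|^4$, the Cauchy--Schwarz inequality yields $\int|z|^4\theta^4\lesssim\int|\nabla\theta|^4$. For a cut-off at scale $L$, the last integral is $O(L^{n-4})$, which tends to zero. Thus $z\equiv0$, a contradiction. This proves (iv). \qed

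\appendix
\section{Auxiliary results}\label{appA}

\begin{lemma}\label{inter}
Let $a\ne b$.
\begin{itemize}
\item[(i)] Let $\sigma_a=\sigma_b$ and $\Gamma_{ab}(|z|)=\int U_a^2(y+z)U_b^2(y)\,dy$. Then, as $r\to\infty$, $\Gamma_{ab}(r)/U_a(r)^2\to\infty$ and $\Gamma_{ab}'(r)/\Gamma_{ab}(r)\to-2\sigma_a$.
\item[(ii)] Let $\sigma_a<\sigma_b$, $0\ne\beta_{ab}<\beta_{ab}^*$ and $g(y)=e^{-\sigma_ay_1}$. Then
\beq\label{psi}
-\Delta\psi+\lambda_a\psi-\beta_{ab}U_b^2\psi=\beta_{ab}U_b^2g
\eeq
has a unique bounded solution, and $\tau_{ab}:=\int U_b^2(g+\psi)g>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) After scaling we may take $U_a=U_b=U$. By \eqref{ratio} and Fatou's lemma, $\liminf\Gamma/U^2\ge\int U^2e^{-2y_1}dy$. On the slice $\{y_1=-t,\ |y|^2-y_1^2\le t\}$, $t\ge1$, the integrand is $\gtrsim t^{1-n}$, and the slice has measure $\asymp t^{(n-1)/2}$. So the integral diverges for $n\le3$. Next, with $r=|z|$,
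$$\Gamma'(r)=2\int\frac{U'(|x|)}{U(|x|)}\,(\hat x\cdot\hat z)\,U^2(x)U^2(x-z)\,dx .$$
By \eqref{prod}, $U^2(x)U^2(x-z)\lesssim U(r)^2e^{-2(|x|-x\cdot\hat z)}$. So, for fixed $L$ and $\epsilon$, the set $\{|x|\le L\}\cup\{\hat x\cdot\hat z\le1-\epsilon\}$ contributes $O(U(r)^2)=o(\Gamma(r))$ to both $\Gamma$ and $\Gamma'$. On its complement, $(\hat x\cdot\hat z)U'/U$ is close to $-1$ if $L$ is large and $\epsilon$ is small.

(ii) The right-hand side of \eqref{psi} decays exponentially, and hence so does any bounded solution. The operator is coercive on $H^1$, which gives existence and uniqueness. If $\beta_{ab}>0$, testing \eqref{psi} with $\psi$ gives $\int U_b^2g\psi\ge0$, so $\tau_{ab}>0$. If $\beta_{ab}<0$, put $v=g+\psi$. Then $\beta_{ab}\int U_b^2v\psi=\int|\nabla\psi|^2+\lambda_a\psi^2\ge0$, so
$$\tau_{ab}=\int U_b^2v^2-\int U_b^2v\psi\ge\int U_b^2v^2>0 .\qedhere$$
\end{proof}

\begin{lemma}\label{crit}
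Let $\mathbb G$ be a compact Lie group, and let $\mathcal Y$ be a finite-dimensional space with two norms $|\cdot|_\infty$ and $|\cdot|_1$. Let $\mathcal B$ be a symmetric bilinear form on $\mathcal Y$ such that $|\zeta|_\infty\le C_0\sup_{|\tilde\zeta|_1\le1}\mathcal B(\zeta,\tilde\zeta)$. Let $\mathcal H$ be $C^1$ on $\mathbb G\times\{|\zeta|_\infty\le r\}$, with
$$|d_\zeta\mathcal H[\tilde\zeta]|\le L|\tilde\zeta|_1,\qquad L=\frac r{2C_0}.$$
Then $\frac12\mathcal B(\zeta,\zeta)+\mathcal H(O,\zeta)$ has a critical point with $|\zeta|_\infty\le r/2$.
\end{lemma}

\begin{proof}
The function
$$\tilde{\mathcal H}(O,\zeta)=\min_{|\zeta^*|_\infty\le r}\big\{\mathcal H(O,\zeta^*)+L|\zeta-\zeta^*|_1\big\}$$
is continuous on $\mathbb G\times\mathcal Y$ and $L$-Lipschitz in $\zeta$ for $|\cdot|_1$. It extends $\mathcal H$, because the ball is convex. By convolution on the group $\mathbb G\times\mathcal Y$ we obtain smooth functions $\mathcal H_\epsilon$ with the same Lipschitz bound, which converge to $\mathcal H$ in $C^1$ on $\mathbb G\times\{|\zeta|_\infty\le r/2\}$. Every critical point of $f_\epsilon=\frac12\mathcal B+\mathcal H_\epsilon$ satisfies $|\zeta|_\infty\le C_0L=r/2$. By compactness, it is enough to show that each $f_\epsilon$ has a critical point.

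The form $\mathcal B$ is nondegenerate. Choose a Euclidean norm on $\mathcal Y$ and an orthogonal splitting such that $\mathcal B(\zeta,\zeta)=|\zeta^+|^2-|\zeta^-|^2$. For a product metric, the negative gradient flow of $f_\epsilon$ satisfies $\frac d{dt}\zeta^\pm=\mp\zeta^\pm+O(1)$. So, for $R$ large, orbits can leave $\mathbb G\times\{|\zeta^+|\le R\}\times\{|\zeta^-|\le R\}$ only through $|\zeta^-|=R$, and they cross this face transversally. If all orbits starting in a disc $\{O\}\times\{0\}\times\{|\zeta^-|\le R\}$ left this set, the value of $\zeta^-$ at the exit time would define a retraction of the disc onto its boundary. This is impossible. Hence some forward orbit is bounded, and it accumulates at a critical point.
\end{proof}

\section{Proof of Proposition \ref{inv}}\label{appB}

The argument is the one used in \cite{dPWY,PV}, adapted to \eqref{S}. The operator $-\Delta+V$ is an isomorphism from $H^2$ to $L^2$, and multiplication by $D^2P(W)$ is compact. So $(\phi,\mathfrak c)\mapsto\mathcal L\phi-\mathcal Z\mathfrak c$, with $\phi\in H^\perp$, is Fredholm of index zero, and it suffices to prove the a priori estimates. By the maximum principle,
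\beq\label{max}
|\phi_i|\le(-\Delta+V_0)^{-1}\big|h+D^2P(W)\phi+\mathcal Z\mathfrak c\big| .
\eeq

We first show that $\|\phi\|_{L^\infty}+\max_j|\mathfrak c_j|\lesssim\|h\|_{L^\infty}$. If not, there is a sequence with $k\to\infty$ along which the left-hand side equals $1$ and $\|h\|_{L^\infty}\to0$. Choose any indices $j=j(k)$. Along a subsequence, $\iota(j)=a$ is constant, $\mathfrak c_j\to\mathfrak c_\infty$, and $\phi(\xi_j+\cdot)$ converges locally to a bounded function $\varphi$ with $\int\varphi_aZ=0$ and
$$(-\Delta+\lambda_a-3\mu_aU_a^2)\varphi_a=\mathfrak c_\infty\cdot Z,\qquad(-\Delta+\lambda_i-\beta_{ia}U_a^2)\varphi_i=0\quad\hbox{for }i\ne a .$$
These equations force $\varphi$ to decay exponentially. By \eqref{B}, $\varphi_i=0$ for $i\ne a$. Testing the first equation with $\nabla U_a$ and using \eqref{Z}, we get $\mathfrak c_\infty=0$. Then $\varphi_a=0$, by the nondegeneracy of $U$ and \eqref{Z}.

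Since the indices were arbitrary, $\max_j|\mathfrak c_j|\to0$, and $\phi\to0$ uniformly on $\bigcup_jB_L(\xi_j)$ for every $L$. Outside this set, $W$ is uniformly small if $L$ is large. Hence $\|D^2P(W)\phi\|_{L^\infty}\to0$, and \eqref{max} gives $\|\phi\|_{L^\infty}\to0$, a contradiction.

Now let $\|h\|_*<\infty$. As $|D^2P(W)|\lesssim w\lesssim1$, the estimate just proved gives
$$|h+D^2P(W)\phi+\mathcal Z\mathfrak c|\lesssim\|h\|_*\,w .$$
Since $\alpha<\sqrt{V_0}$, we have $(-\Delta+V_0)^{-1}w\lesssim w$. So \eqref{max} yields $\|\phi\|_*\lesssim\|h\|_*$. Finally, $w(x)\asymp w(y)$ for $|x-y|\le1$, and interior elliptic estimates give $\|\nabla\phi\|_*\lesssim\|h\|_*$. \qed

\end{document}
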